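\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\divv}{div}
\renewcommand{\proofname}{{\bf Proof}}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}

\begin{center}
{\Large\bf Payne's inequality for the vibrating clamped plate}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega \subset \R^d$ be a bounded open set. Let $\lambda_k$ be the eigenvalues of the Dirichlet Laplacian and $\Gamma_k$ those of the vibrating clamped plate on $\Omega$. We prove that $\Gamma_k > \lambda_1 \lambda_{k+1}$ for every index $k$ and in every dimension. This answers a question which goes back to Payne. Neither connectedness nor regularity of the boundary is required. We also consider plates under compression. In particular, the buckling eigenvalues satisfy $(d+4) \Lambda_k \geq 4 \lambda_{k+1} + d \lambda_1$. The main tool is a bilinear estimate for the gradient, obtained from the strict positivity of the first Dirichlet eigenfunction.
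\end{abstract}

\section{Introduction} \label{S1}

Let $\Omega \subset \R^d$ be a non-empty bounded open set. The fixed membrane, the vibrating clamped plate and the buckling of a clamped plate lead to the eigenvalue problems
\[
-\Delta u = \lambda u, \qquad
\Delta^2 \varphi = \Gamma \varphi \qquad \mbox{and} \qquad
\Delta^2 \varphi = - \Lambda \, \Delta \varphi ,
\]
where $u \in H^1_0(\Omega)$ and $\varphi \in H^2_0(\Omega)$. We denote the eigenvalues by $\lambda_k$, $\Gamma_k$ and $\Lambda_k$, in increasing order and repeated according to multiplicity. The min-max principle gives $\Lambda_k \geq \lambda_k$, $\Gamma_k \geq \lambda_k^2$ and $\Gamma_k \geq \lambda_1 \Lambda_k$.

In 1955 Payne \cite{Pay} proved that $\Lambda_1 \geq \lambda_2$ for planar domains (see also Friedlander \cite{Fri}). He conjectured that
\begin{equation} \label{e1}
\Lambda_k \geq \lambda_{k+1}
\end{equation}
for all $k \in \N$. A second problem which goes back to the same paper concerns the vibrating plate. It asks whether
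\begin{equation} \label{e2}
\Gamma_k \geq \lambda_1 \lambda_{k+1}
\end{equation}
for all $k \in \N$. We refer to \cite{Liu} Section~1 for an account of both problems. Here we solve the second one.

\begin{thm} \label{t1}
Let $d \in \N$ and let $\Omega \subset \R^d$ be a non-empty bounded open set. Then $\Gamma_k > \lambda_1 \lambda_{k+1}$ for all $k \in \N$.
\end{thm}

For each $k$ the factor $1$ on the right-hand side is the best constant that does not depend on the dimension, see Remark~\ref{r1}.

Clearly (\ref{e1}) implies (\ref{e2}). A proof of both inequalities was announced in \cite{Liu}, but it was withdrawn after Friedlander found an error. Recently Levitin and Polterovich proved (\ref{e1}), and hence (\ref{e2}), for planar domains if $k$ is odd or if $\Lambda_k = \Lambda_{k+1}$. Both developments are reported in \cite{BL} Section~1. The remaining even indices in (\ref{e1}) are open. Moreover, on an interval (\ref{e1}) is false for every even $k$ by \cite{BLPS}. So Theorem~\ref{t1} cannot be obtained in full generality by way of the buckling problem.

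If $\lambda_k^2 \geq \lambda_1 \lambda_{k+1}$, then (\ref{e2}) follows from $\Gamma_k \geq \lambda_k^2$. On a fixed set this is the case for all large $k$. For every $k$, however, there are sets on which the first $k$ eigenvalues cluster and are followed by a wide gap. An example is a union of $k$ equal balls joined by thin tubes. As in \cite{Pay}, one would then like to use the derivatives of a clamped function $\varphi$ as trial functions for $\lambda_{k+1}$. This requires $dk$ orthogonality conditions, whereas only $k-1$ conditions can be imposed on a non-zero combination of the first $k$ eigenfunctions of the plate. We therefore impose no condition on $\nabla \varphi$ and estimate its component along the first $k$ Dirichlet eigenfunctions instead. We split $\varphi$ into an eigenfunction and a remainder. A sum rule controls the first part and a bilinear estimate controls the second. The term depending on the dimension which is lost in the second estimate is gained in the first.

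The inequalities (\ref{e1}) and (\ref{e2}) belong to one family. For all $\tau \in \R$ let $\Gamma_k(\tau)$ be the $k$-th eigenvalue of $\Delta^2 + \tau \Delta$ with clamped boundary conditions, that is, of the operator associated with the form $\varphi \mapsto \|\Delta \varphi\|^2 - \tau \|\nabla \varphi\|^2$ on $H^2_0(\Omega)$. Consider the inequality
\begin{equation} \label{e3}
\Gamma_k(\tau) \geq \lambda_1 (\lambda_{k+1} - \tau) .
\end{equation}
Since $\|\nabla \varphi\|^2 \geq \lambda_1 \|\varphi\|^2$, it becomes stronger as $\tau$ increases. For $\tau = 0$ it is (\ref{e2}). For $\tau = \lambda_{k+1}$ it is (\ref{e1}), because $\Gamma_k(\tau) \geq 0$ if and only if $\tau \leq \Lambda_k$. In the plane we can go beyond the midpoint of these two values. The next theorem is the case $d=2$ of Theorem~\ref{t3}.

\begin{thm} \label{t2}
Let $\Omega \subset \R^2$ be a non-empty bounded open set and $k \in \N$. Then {\rm (\ref{e3})} holds for all $\tau \leq \frac12 (\lambda_1 + \lambda_{k+1})$. Moreover, $\lambda_{k+1} \leq \frac32 \Lambda_k - \frac12 \lambda_1$.
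\end{thm}

For comparison, the sharp bound for consecutive Dirichlet eigenvalues in the plane, due to Huang, Song, Zhou and Zou \cite{HSZZ}, gives $\lambda_{k+1} \leq 2.539 \, \lambda_k \leq 2.539 \, \Lambda_k$. We do not settle the conjecture (\ref{e1}) itself.

Section~\ref{S2} contains the bilinear estimate and the sum rule. We combine them in Section~\ref{S3} to prove Theorem~\ref{t1}. Compressed plates and the buckling problem are treated in Section~\ref{S4}.

\section{Gradients and Dirichlet eigenfunctions} \label{S2}

In this section we fix the notation and study the expansion of a gradient in eigenfunctions of the Dirichlet Laplacian.

From now on $\Omega \subset \R^d$ is a non-empty bounded open set. All function spaces are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2(\Omega,\R^m)$, whatever the value of $m$. Let $A$ be the Dirichlet Laplacian, so
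\[
\dom(A) = \{ u \in H^1_0(\Omega) : \Delta u \in L_2(\Omega) \}
\]
and $Au = -\Delta u$. Fix an orthonormal basis $(u_j)_{j \in \N}$ of $L_2(\Omega)$ with $A u_j = \lambda_j u_j$ for all $j$. If $F \in L_2(\Omega,\R^m)$, then we set
\[
[F]_j = \int_\Omega F \, u_j \in \R^m .
\]
Thus $\|F\|^2 = \sum_j |[F]_j|^2$. If $F \in H^1_0(\Omega,\R^m)$, then $\|\nabla F\|^2 = \sum_j \lambda_j |[F]_j|^2$ and we define
\[
\gq(F) = \|\nabla F\|^2 - \lambda_1 \|F\|^2
= \sum_{j=1}^\infty (\lambda_j - \lambda_1) \, |[F]_j|^2 \geq 0 .
\]

Our first result says that the pairing $(\nabla f,F)$ is small if both $f$ and $F$ have energy close to $\lambda_1$. It will be important that the second term in the estimate does not depend on the dimension.

\begin{prop} \label{p1}
Let $f \in H^1_0(\Omega)$ and $F \in H^1_0(\Omega,\R^d)$. Then
\[
2 \, |(\nabla f, F)|
\leq \sqrt{d} \; \|f\| \, \gq(F)^{1/2} + \gq(f)^{1/2} \, \|F\| .
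\]
\end{prop}
\begin{proof}
Both sides are continuous in the $H^1$-norms, so we may assume that $f$ and $F$ are smooth with compact support in $\Omega$. We use the classical ground state substitution, see for example \cite{Dav} Chapter~4.

Let $\Omega'$ be a component of $\Omega$. Its first Dirichlet eigenvalue $\lambda'$ satisfies $\lambda' \geq \lambda_1$ and has an eigenfunction $\rho \in C^\infty(\Omega')$ which is strictly positive at every point of $\Omega'$. Set $V = - \rho^{-1} \nabla \rho$ on $\Omega'$. Then $\divv V = \lambda' + |V|^2$ on $\Omega'$. Doing this on each component gives a vector field $V \in C^\infty(\Omega,\R^d)$ with $\divv V \geq \lambda_1 + |V|^2$.

Write $D_l = \partial_l + V_l$ for all $l \in \{1,\ldots,d\}$. If $g \in C_c^\infty(\Omega)$, then integration by parts gives
\begin{equation} \label{e4}
\sum_{l=1}^d \|D_l g\|^2
= \|\nabla g\|^2 + \int_\Omega (|V|^2 - \divv V) \, g^2
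\leq \gq(g) .
\end{equation}
Since $\partial_l$ is skew-symmetric and multiplication by $V_l$ is symmetric,
\[
2 \, (\nabla f,F)
= \sum_{l=1}^d \Big( (\partial_l f, F_l) - (f, \partial_l F_l) \Big)
= \sum_{l=1}^d (D_l f, F_l) - \sum_{l=1}^d (f, D_l F_l) .
\]
By (\ref{e4}) the modulus of the first sum on the right is at most $\gq(f)^{1/2} \|F\|$. The modulus of the second is at most $\|f\| \sum_l \gq(F_l)^{1/2} \leq \sqrt d \, \|f\| \, \gq(F)^{1/2}$.
\end{proof}

For the gradient of an eigenfunction there is an exact identity. It is the Thomas--Reiche--Kuhn sum rule, which underlies the inequality of Payne, P\'olya and Weinberger \cite{PPW}; see Harrell and Stubbe \cite{HS}. We recall the short proof.

\begin{lemma} \label{l1}
Let $\lambda \in \R$ and $u \in \dom(A)$ with $Au = \lambda u$. Then $[\nabla u]_j = 0$ whenever $\lambda_j = \lambda$. Moreover,
\[
\sum_{j=1}^\infty |[\nabla u]_j|^2 = \lambda \, \|u\|^2
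\qquad \mbox{and} \qquad
\sum_{j : \lambda_j \neq \lambda} \frac{|[\nabla u]_j|^2}{\lambda_j - \lambda}
= \frac{d}{4} \, \|u\|^2 .
\]
\end{lemma}
\begin{proof}
The first sum equals $\|\nabla u\|^2 = \lambda \|u\|^2$. Let $l \in \{1,\ldots,d\}$. Then $x_l u \in H^1_0(\Omega)$, since $\Omega$ is bounded. Also $-\Delta(x_l u) = \lambda x_l u - 2 \partial_l u \in L_2(\Omega)$. Hence $x_l u \in \dom(A)$ and
\[
(\lambda_j - \lambda) \, [x_l u]_j = -2 \, [\partial_l u]_j
\]
for all $j \in \N$. In particular $[\partial_l u]_j = 0$ if $\lambda_j = \lambda$. Parseval's identity now gives
\[
\sum_{j : \lambda_j \neq \lambda} \frac{[\partial_l u]_j^2}{\lambda_j - \lambda}
= - \frac12 \sum_{j=1}^\infty [\partial_l u]_j \, [x_l u]_j
= - \frac12 \, (\partial_l u, x_l u)
= \frac14 \, \|u\|^2 ,
\]
where the series converge absolutely. Sum over $l$.
\end{proof}

We close the section with two standard properties of clamped functions.

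\begin{lemma} \label{l2}
Let $\varphi \in H^2_0(\Omega)$.
\begin{enumerate}
\item One has $\varphi \in \dom(A)$ and
\[
\|\Delta \varphi\|^2
= \sum_{j=1}^\infty \lambda_j^2 \, [\varphi]_j^2
= \sum_{j=1}^\infty \lambda_j \, |[\nabla \varphi]_j|^2 .
\]
\item If $A \varphi = \lambda \varphi$ for some $\lambda \in \R$, then $\varphi = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). Clearly $\varphi \in \dom(A)$, which gives the first equality. Next, $\nabla \varphi \in H^1_0(\Omega,\R^d)$ and $\|\Delta \varphi\|^2 = \sum_{l,m} \|\partial_l \partial_m \varphi\|^2$. The last identity follows by integration by parts for test functions and then by density. This gives the second equality.

(b). The extension of $\varphi$ by zero belongs to $H^2(\R^d)$ and satisfies $-\Delta \varphi = \lambda \varphi$ on $\R^d$. So its Fourier transform vanishes almost everywhere outside the null set $\{ \xi : |\xi|^2 = \lambda \}$.
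\end{proof}

\section{The vibrating plate} \label{S3}

This section is devoted to the proof of Theorem~\ref{t1}. Fix $k \in \N$ and write
\[
\gamma = \lambda_{k+1} - \lambda_k
\qquad \mbox{and} \qquad
G = \lambda_{k+1} - \lambda_1 .
\]
The theorem will follow from the next inequality, which involves only $k-1$ orthogonality conditions.

\begin{prop} \label{p2}
Suppose that $\gamma > 0$. Let $\varphi \in H^2_0(\Omega)$ and suppose that $[\varphi]_j = 0$ for all $j < k$. Then
\[
\|\Delta \varphi\|^2
\geq \lambda_1 \lambda_{k+1} \, \|\varphi\|^2
 + \Big( 1 + \frac d4 \Big) \Big( \gamma - \frac{25}{64} \, G \Big) \, \gq(\varphi) .
\]
\end{prop}

We measure the part of a gradient which lies below $\lambda_{k+1}$ by the seminorm $p$ on $H^1_0(\Omega)$ given by
\[
p(f)^2 = \sum_{j=1}^k (\lambda_{k+1} - \lambda_j) \, |[\nabla f]_j|^2 .
\]
In the next two lemmas we compare $p^2$ with $\gq$. We begin with eigenfunctions at the lower end of the gap.

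\begin{lemma} \label{l3}
Suppose that $\gamma > 0$ and set $\alpha = \lambda_k - \frac d4 \, \gamma$. Then $\alpha \geq 0$ and $p(u)^2 \leq \alpha \, \gq(u)$ for all $u \in \ker(A - \lambda_k I)$.
\end{lemma}
\begin{proof}
Let $u \in \ker(A - \lambda_k I)$. Subtract $\gamma$ times the second identity in Lemma~\ref{l1} from the first. This gives
\begin{equation} \label{e5}
\sum_{j : \lambda_j \neq \lambda_k}
 \frac{\lambda_{k+1} - \lambda_j}{\lambda_k - \lambda_j} \, |[\nabla u]_j|^2
= \alpha \, \|u\|^2 .
\end{equation}
No eigenvalue lies strictly between $\lambda_k$ and $\lambda_{k+1}$, so every term on the left is non-negative. The choice $u = u_k$ shows that $\alpha \geq 0$.

If $\lambda_j < \lambda_k$, then $0 < \lambda_k - \lambda_j \leq \lambda_k - \lambda_1$. If $\lambda_j = \lambda_k$, then $[\nabla u]_j = 0$. Therefore (\ref{e5}) implies that
\[
p(u)^2
\leq (\lambda_k - \lambda_1) \sum_{j : \lambda_j < \lambda_k}
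 \frac{\lambda_{k+1} - \lambda_j}{\lambda_k - \lambda_j} \, |[\nabla u]_j|^2
\leq (\lambda_k - \lambda_1) \, \alpha \, \|u\|^2
= \alpha \, \gq(u) . \qedhere
\]
\end{proof}

The statement $\alpha \geq 0$ is the Payne--P\'olya--Weinberger inequality $\lambda_{k+1} \leq (1 + \frac4d) \lambda_k$. For functions above the gap we use Proposition~\ref{p1}.

\begin{lemma} \label{l4}
Suppose that $G > 0$ and set $\beta = \frac{25}{64} (1 + \frac d4) \, G$. Let $f \in H^1_0(\Omega)$ with $[f]_j = 0$ for all $j \leq k$. Then $p(f)^2 \leq \beta \, \gq(f)$.
\end{lemma}
\begin{proof}
Define $F \in H^1_0(\Omega,\R^d)$ by
\[
F = \sum_{j=1}^k (\lambda_{k+1} - \lambda_j) \, [\nabla f]_j \, u_j .
\]
Then $(\nabla f,F) = p(f)^2$. The assumption on $f$ implies that $G \, \|f\|^2 \leq \gq(f)$. Hence Proposition~\ref{p1} gives
\[
p(f)^2
\leq \gq(f)^{1/2} \bigg( \frac{\sqrt d}{2} \Big( \frac{\gq(F)}{G} \Big)^{1/2}
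 + \frac{\|F\|}{2} \bigg) .
\]
By the Cauchy--Schwarz inequality in $\R^2$ one obtains
\begin{equation} \label{e6}
p(f)^4
\leq \gq(f) \Big( 1 + \frac d4 \Big) \Big( \frac{\gq(F)}{G} + \frac{\|F\|^2}{4} \Big) .
\end{equation}
For all $j \leq k$ write $s_j = (\lambda_j - \lambda_1)/G$. Then $\lambda_{k+1} - \lambda_j = G (1 - s_j) \geq 0$. Since $(s + \frac14)(1-s) \leq \frac{25}{64}$ for all $s \in \R$, it follows that
\begin{align*}
\frac{\gq(F)}{G} + \frac{\|F\|^2}{4}
& = \sum_{j=1}^k \Big( s_j + \frac14 \Big) (\lambda_{k+1} - \lambda_j)^2 \, |[\nabla f]_j|^2 \\
& = G \sum_{j=1}^k \Big( s_j + \frac14 \Big) (1 - s_j) \, (\lambda_{k+1} - \lambda_j) \, |[\nabla f]_j|^2
\leq \frac{25}{64} \, G \, p(f)^2 .
\end{align*}
Together with (\ref{e6}) this gives $p(f)^4 \leq \beta \, \gq(f) \, p(f)^2$, and the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{p2}}]
Lemma~\ref{l2}(a) gives
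\[
\|\Delta \varphi\|^2 - \lambda_{k+1} \|\nabla \varphi\|^2
= \sum_{j=1}^\infty (\lambda_j - \lambda_{k+1}) \, |[\nabla \varphi]_j|^2
\geq - p(\varphi)^2 .
\]
Equivalently,
\begin{equation} \label{e7}
\|\Delta \varphi\|^2
\geq \lambda_1 \lambda_{k+1} \|\varphi\|^2 + \lambda_{k+1} \, \gq(\varphi) - p(\varphi)^2 .
\end{equation}
Set $u = [\varphi]_k \, u_k$ and $f = \varphi - u$. Then $[f]_j = 0$ for all $j \leq k$ and $\gq(\varphi) = \gq(u) + \gq(f)$. Note that $G \geq \gamma > 0$. By Lemmas~\ref{l3} and~\ref{l4} and the Cauchy--Schwarz inequality,
\[
p(\varphi)^2
\leq \big( p(u) + p(f) \big)^2
\leq \Big( \sqrt{\alpha \, \gq(u)} + \sqrt{\beta \, \gq(f)} \Big)^2
\leq (\alpha + \beta) \, \gq(\varphi) .
\]
Insert this in (\ref{e7}) and observe that
\[
\lambda_{k+1} - \alpha - \beta
= \Big( 1 + \frac d4 \Big) \Big( \gamma - \frac{25}{64} \, G \Big) . \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t1}}]
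The span of the first $k$ eigenfunctions of the clamped plate has dimension $k$. So it contains a function $\varphi \neq 0$ with $[\varphi]_j = 0$ for all $j < k$. Then $\varphi \in H^2_0(\Omega)$ and $\|\Delta \varphi\|^2 \leq \Gamma_k \|\varphi\|^2$. It suffices to show that
\begin{equation} \label{e8}
\|\Delta \varphi\|^2 > \lambda_1 \lambda_{k+1} \|\varphi\|^2 .
\end{equation}
By Lemma~\ref{l2}(b) the function $\varphi$ is not an eigenfunction of $A$.

{\bf Case I. Suppose $\lambda_k^2 \geq \lambda_1 \lambda_{k+1}$.}
Lemma~\ref{l2}(a) gives
\[
\|\Delta \varphi\|^2 = \sum_{j \geq k} \lambda_j^2 \, [\varphi]_j^2 \geq \lambda_k^2 \|\varphi\|^2 .
\]
Equality would imply that $A \varphi = \lambda_k \varphi$. So the inequality is strict and (\ref{e8}) holds.

{\bf Case II. Suppose $\lambda_k^2 < \lambda_1 \lambda_{k+1}$.}
Then $2 \lambda_k < \lambda_1 + \lambda_{k+1}$ by the inequality between the geometric and arithmetic means. This means that $\gamma > \frac12 G$. In particular $\gamma > 0$ and $\gamma - \frac{25}{64} G > 0$. Moreover, $\gq(\varphi) > 0$, since otherwise $A \varphi = \lambda_1 \varphi$. Now (\ref{e8}) follows from Proposition~\ref{p2}.
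\end{proof}

\begin{remark} \label{r1}
Let $B \subset \R^d$ be a ball. It is classical that $\Lambda_1(B) = \lambda_2(B)$. If $\varphi$ is a first buckling eigenfunction on $B$, then
\[
\|\Delta \varphi\|^2 = \Lambda_1(B) \|\nabla \varphi\|^2
\leq \Lambda_1(B) \, \|\varphi\| \, \|\Delta \varphi\| .
\]
Hence $\Gamma_1(B) \leq \lambda_2(B)^2 \leq (1 + \frac4d) \lambda_1(B) \lambda_2(B)$. Now let $\Omega$ be the union of $k$ disjoint translates of $B$. Then $\Gamma_k = \Gamma_1(B)$, $\lambda_1 = \lambda_1(B)$ and $\lambda_{k+1} = \lambda_2(B)$. Consequently
\[
1 < \frac{\Gamma_k}{\lambda_1 \lambda_{k+1}} \leq 1 + \frac4d .
\]
So for no $k$ can Theorem~\ref{t1} be improved by a factor which is independent of $d$.

Nor can $\lambda_{k+1}$ be replaced by $\lambda_{k+2}$ in the theorem. On the interval $(0,1)$ the trial function $x^2 (1-x)^2$ gives $\Gamma_1 \leq 504 < 9 \pi^4 = \lambda_1 \lambda_3$.
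\end{remark}

\section{Compressed plates and buckling} \label{S4}

We now turn to the inequality (\ref{e3}). Theorem~\ref{t1} implies that it holds for all $\tau \leq 0$. If $d \leq 4$, then the next theorem extends it to an explicit range of positive $\tau$.

\begin{thm} \label{t3}
Let $\Omega \subset \R^d$ be a non-empty bounded open set and $k \in \N$.
\begin{enumerate}
\item If $\tau \leq \lambda_{k+1} - \frac d4 (\lambda_{k+1} - \lambda_1)$, then $\Gamma_k(\tau) \geq \lambda_1 (\lambda_{k+1} - \tau)$.
\item $(d+4) \, \Lambda_k \geq 4 \, \lambda_{k+1} + d \, \lambda_1$.
\end{enumerate}
\end{thm}

In the proof we replace the gradient by a Dirac operator. It maps $\R^N$-valued functions to $\R^N$-valued functions, so that the number of orthogonality conditions matches the number of free parameters.

Let $N = 2^d$ and fix real symmetric $N \times N$ matrices $e_1,\ldots,e_d$ such that $e_l e_m + e_m e_l = 2 \delta_{lm} I$ for all $l,m$. One may take $e_l = Z^{\otimes (l-1)} \otimes X \otimes I_2^{\otimes (d-l)}$, where
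\[
X = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}
\qquad \mbox{and} \qquad
Z = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} .
\]
Each $e_l$ is orthogonal. The operator $\cD = \sum_{l=1}^d e_l \partial_l$ is skew-symmetric on $H^1_0(\Omega,\R^N)$ and $\cD^2 = \Delta$. Hence, first for test functions and then by density,
\begin{equation} \label{e9}
\|\cD \varphi\| = \|\nabla \varphi\|
\end{equation}
for all $\varphi \in H^1_0(\Omega,\R^N)$. As before we write $G = \lambda_{k+1} - \lambda_1$.

\begin{lemma} \label{l5}
Let $E$ be a $k$-dimensional subspace of $H^2_0(\Omega)$. Then there exists a non-zero $\varphi \in E^N$ such that
\[
\|\Delta \varphi\|^2 \geq \lambda_{k+1} \|\nabla \varphi\|^2 - G \, |[\cD \varphi]_1|^2 .
\]
\end{lemma}
\begin{proof}
The requirement that $[\cD \varphi]_j = 0$ for all $j \in \{2,\ldots,k\}$ consists of $(k-1) N$ linear equations. Since $\dim E^N = kN$, there is a non-zero solution $\varphi \in E^N$. Then $\cD \varphi \in H^1_0(\Omega,\R^N)$. Applying (\ref{e9}) to $\cD \varphi$ gives
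\[
\|\Delta \varphi\|^2
= \|\nabla \cD \varphi\|^2
= \sum_{j=1}^\infty \lambda_j \, |[\cD \varphi]_j|^2
\geq \lambda_{k+1} \|\cD \varphi\|^2 - G \, |[\cD \varphi]_1|^2 .
\]
Finally apply (\ref{e9}) to $\varphi$.
\end{proof}

The one remaining coefficient can be estimated in two ways.

\begin{lemma} \label{l6}
Let $\varphi \in H^1_0(\Omega,\R^N)$. Then
\[
|[\cD \varphi]_1|^2 \leq \lambda_1 \|\varphi\|^2
\qquad \mbox{and} \qquad
|[\cD \varphi]_1|^2 \leq \frac d4 \, \gq(\varphi) .
\]
\end{lemma}
\begin{proof}
Let $\eta \in \R^N$ be a unit vector. Then (\ref{e9}) gives
\[
\eta \cdot [\cD \varphi]_1
= - (\varphi, \cD(u_1 \eta))
\leq \|\varphi\| \, \|\nabla u_1\|
= \lambda_1^{1/2} \|\varphi\| .
\]
This proves the first inequality.

Next let $f \in H^1_0(\Omega)$ and let $\xi \in \R^d$ be a unit vector. Since $\gq(u_1 \xi) = 0$, Proposition~\ref{p1} with $F = u_1 \xi$ gives $2 \, |\xi \cdot [\nabla f]_1| \leq \gq(f)^{1/2}$. So $|[\nabla f]_1|^2 \leq \frac14 \gq(f)$. Applying this to each component of $\varphi$ and using that the $e_l$ are orthogonal, one obtains
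\[
|[\cD \varphi]_1|^2
\leq \Big( \sum_{l=1}^d |[\partial_l \varphi]_1| \Big)^2
\leq d \sum_{l=1}^d |[\partial_l \varphi]_1|^2
\leq \frac d4 \, \gq(\varphi) . \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t3}}]
(a). Let $E$ be the span of the first $k$ eigenfunctions of $\Delta^2 + \tau \Delta$ with clamped boundary conditions. Let $\varphi \in E^N$ be as in Lemma~\ref{l5}. Summing over the components of $\varphi$ gives
\[
\|\Delta \varphi\|^2 - \tau \|\nabla \varphi\|^2 \leq \Gamma_k(\tau) \, \|\varphi\|^2 .
\]
By assumption $\frac d4 G \leq \lambda_{k+1} - \tau$. So Lemma~\ref{l5} and the second inequality in Lemma~\ref{l6} imply that
\[
\|\Delta \varphi\|^2
\geq \lambda_{k+1} \|\nabla \varphi\|^2 - (\lambda_{k+1} - \tau) \, \gq(\varphi)
= \tau \|\nabla \varphi\|^2 + \lambda_1 (\lambda_{k+1} - \tau) \|\varphi\|^2 .
\]
Since $\varphi \neq 0$, Statement~(a) follows.

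(b). Let $E$ be the span of the first $k$ buckling eigenfunctions and again let $\varphi \in E^N$ be as in Lemma~\ref{l5}. The two inequalities in Lemma~\ref{l6} give
\[
\Big( 1 + \frac4d \Big) |[\cD \varphi]_1|^2
\leq \lambda_1 \|\varphi\|^2 + \gq(\varphi)
= \|\nabla \varphi\|^2 .
\]
Therefore
\[
\Lambda_k \|\nabla \varphi\|^2
\geq \|\Delta \varphi\|^2
\geq \Big( \lambda_{k+1} - \frac{d}{d+4} \, G \Big) \|\nabla \varphi\|^2
= \frac{4 \lambda_{k+1} + d \lambda_1}{d+4} \, \|\nabla \varphi\|^2 .
\]
As $\nabla \varphi \neq 0$, this proves Statement~(b).
\end{proof}

\end{document}
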